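# Bubble towers for the asymmetric sinh-Poisson equation: existence in arbitrary domains and a resonance obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia and Ricciardi constructed sign-changing bubble towers for $-\Delta u=\rho(e^u-\tau e^{-\gamma u})$ in symmetric planar domains. We show that for irrational $\gamma$, towers of every height exist in every smooth bounded domain. For $\gamma=m/n$ in lowest terms, towers of every height exist in every domain with $\ell$-fold rotational symmetry if and only if $\gcd(\ell,m+n)>1$. Necessity comes from a holonomy obstruction. For $\gamma=1$ we disprove the conjecture of Grossi and Pistoia that multiple blow-up occurs in every domain.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain and let $\gamma,\tau>0$. We study, as $\rho\to0^+$,
$$-\Delta u=\rho f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad f(u)=e^u-\tau e^{-\gamma u}.\tag{1}$$
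Write the Green function as $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$, and let $R(\xi)=H(\xi,\xi)$ be the Robin function. For $\ell\ge2$, call $\Omega$ *$\ell$-symmetric* if $0\in\Omega=e^{2\pi i/\ell}\Omega$. Every domain is called $1$-symmetric.

### Previous results

- For $\gamma=\tau=1$, Grossi and Pistoia [GP] constructed towers of any height $k$ in $2$-symmetric domains. These converge to $\pm8\pi kG(\cdot,0)$. They conjectured that their theorem holds in every domain, with blow-up at a maximum point of $R$.
- Pistoia and Ricciardi [PR] constructed towers of any height for $\gamma,\tau\in(0,1]$. They require $\Omega$ to be $2$-symmetric, and also $(m+n)$-symmetric when $\gamma=m/n$ in lowest terms.
- Figueroa [F] obtained towers without symmetry, but in pierced domains $\Omega\setminus\overline{B_{\varepsilon(\rho)}(\xi)}$ whose hole shrinks with $\rho$.

In a fixed domain without symmetry, the concentrating solutions of (1) that I know of have only single bubbles; see [BP, PR2].

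### Towers

A *type of height $k$* is a sequence $a_1,\dots,a_k$ alternating between the values $1$ and $-\gamma$. Put $S_0=M_0=0$ and
$$S_j=\sum_{i\le j}\frac1{|a_i|},\quad N_j=|a_j|(S_j+S_{j-1}),\quad M_j=8\pi\,\mathrm{sgn}(a_j)S_j,\quad s_j=\frac{S_k}{S_j+S_{j-1}}-\frac12 .$$
Then $N_1=1$, $N_j>1$ for $j\ge2$, and
$$a_jM_j=4\pi(N_j+1),\qquad a_jM_{j-1}=-4\pi(N_j-1),\qquad M_j-M_{j-1}=8\pi N_j/a_j.\tag{2}$$
The type is *standard* if $a_1=1$. In that case
$$N_j=j+(j-1)/\gamma\quad(j\text{ odd}),\qquad N_j=j-1+\gamma j\quad(j\text{ even}),$$
and $2N_j,s_j$ are the parameters $\alpha_j,s_j$ of [PR].

A sequence of solutions $u_\rho$ of (1), with $\rho\to0$, is a **tower** of the given type at $\xi\in\Omega$ if there are points $\xi_\rho\to\xi$ such that, uniformly in $\Omega$,
$$u_\rho(x)=U(|x-\xi_\rho|)+o(|\log\rho|),\qquad U(r)=-\sum_{j=1}^k\frac{4N_j}{a_j}\log\max\{\rho^{s_j},r\}.\tag{3}$$
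Only the leading logarithmic order is prescribed, so the bubbles need not be radial. We show in Section 4 that every tower satisfies
$$\rho e^{u_\rho}\rightharpoonup 8\pi\sum_{a_j=1}N_j\,\delta_\xi,\qquad \rho\tau e^{-\gamma u_\rho}\rightharpoonup\frac{8\pi}{\gamma}\sum_{a_j=-\gamma}N_j\,\delta_\xi,\qquad u_\rho\to M_kG(\cdot,\xi),\tag{4}$$
the last limit being locally uniform away from $\xi$. For standard types, (4) is the conclusion of the main theorem of [PR].

### Existence

For real numbers $Q_1,\dots,Q_q$ and distinct points $\boldsymbol\xi=(\xi_1,\dots,\xi_q)$, set
$$\mathcal K(\boldsymbol\xi)=\sum_\alpha Q_\alpha^2R(\xi_\alpha)+\sum_{\alpha\ne\alpha'}Q_\alpha Q_{\alpha'}G(\xi_\alpha,\xi_{\alpha'}).$$
A compact set $\Lambda$ of configurations is *stable* if, on each relatively compact open neighbourhood of $\Lambda$, every $C^1$ function sufficiently close to $\mathcal K$ in the uniform norm has a critical point.

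**Theorem 1.**

**(a)** *Let $\Omega$ be arbitrary, and fix a type with $N_2,\dots,N_k\notin\mathbb Z$. This holds for every type if $\gamma$ is irrational. For all small $\rho$ there are a solution $u_\rho$ and a point $\xi_\rho$ such that (3) holds with remainder $O(1)$. The points $\xi_\rho$ approach the set of maximum points of $R$, and (4) holds along every sequence with $\xi_\rho\to\xi$.*

**(b)** *Let $\Omega$ be $\ell$-symmetric with $\ell\ge2$, and let $N_2,\dots,N_k\notin\ell\mathbb Z$. For all small $\rho$ there are $\ell$-symmetric solutions satisfying (3) and (4) with $\xi_\rho=\xi=0$.*

**(c)** *Let $\Omega$ be arbitrary. Fix $q$ types as in (a), and let $Q_\alpha$ be the number $M_k$ of the $\alpha$-th type. If $\Lambda$ is stable, then for all small $\rho$ there is a solution consisting of $q$ towers of these types, whose centres approach $\Lambda$. Along sequences with convergent centres, (4) holds with the right-hand sides summed over the towers.*

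*In each case $\|u_\rho-W\|_\infty$ is bounded by a positive power of $\rho$, where $W$ is the explicit function (10).*

If $Q_1Q_2<0$, then $\mathcal K\to-\infty$ at the boundary of the configuration space, so its maximum set is stable. Thus for irrational $\gamma$, every domain also carries pairs of towers with arbitrary heights and opposite net signs.

### The obstruction

Near $\xi$ we can write $G(\cdot,\xi)=-\frac1{2\pi}\log|\Phi|$, where $\Phi$ is holomorphic with a simple zero at $\xi$. Expand its local inverse as
$$\Phi^{-1}(w)=\xi+g_1w+g_2w^2+\cdots.\tag{5}$$
If $\Omega$ is simply connected, this is the Riemann map from the unit disc $\mathbb D$. The condition $g_2=0$ is equivalent to $\nabla R(\xi)=0$.

**Theorem 2.** *If there is a tower of height $k$ at $\xi$, then $g_2=0$. If moreover $N_k\in\mathbb Z$, then $g_{N_k+1}=0$.*

For the sinh-Poisson and Tzitzéica equations, no assumption on the shape of the solutions is needed.

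**Theorem 3.** *Let $\gamma\in\{\frac12,1,2\}$. Let a sequence $u_\rho$, $\rho\to0$, solve $-\Delta u=\rho f(u)$ in a disc centred at $\xi$. Suppose it converges locally uniformly away from $\xi$ to $-\frac Q{2\pi}\log|\Phi|$, where $Q\neq0$ and $\Phi$ is holomorphic with a single, simple zero at $\xi$. Define $g_j$ by (5), and choose $a\in\{1,-\gamma\}$ with $aQ>0$.*

*Then $N=aQ/(4\pi)-1$ is a positive integer and $g_2=g_{N+1}=0$. If $\gamma=1$, then $|Q|=8\pi k$ with $k\in\mathbb N$, and*
$$g_2=g_4=\dots=g_{2k}=0.$$

Under mass bounds, the quantization of $Q$ is known [JWYZ, JY]. The new part is the vanishing of the higher coefficients. Vanishing theorems in a related spirit, for the singular Liouville equation, are proved in [DWZ].

For $\zeta$ in a small neighbourhood $\mathcal U$ of $0$ in $C^\infty(\partial\Omega)$, let $\Omega_\zeta$ be the domain whose boundary is the normal graph of $\zeta$.

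**Theorem 4.** *For every $\Omega$ there is a residual, hence dense, set of $\zeta\in\mathcal U$ with the following properties.*

1. *$\Omega_\zeta$ carries no tower with $k\ge2$ and $N_k\in\mathbb Z$, for any $\gamma,\tau$.*
2. *Let $\gamma\in\{\frac12,1,2\}$. If solutions of (1) in $\Omega_\zeta$ converge, as $\rho\to0$ and locally uniformly away from the poles, to a finite sum $\sum Q_\alpha G(\cdot,\xi_\alpha)$ with $Q_\alpha\ne0$, then each $Q_\alpha$ is a single-bubble value, $8\pi$ or $-8\pi/\gamma$.*

**Corollary 5.** *Consider standard types, and fix $\ell\ge1$ and $K\ge2$.*

1. *Every $\ell$-symmetric domain carries towers of all heights $k\le K$ if and only if $N_2,\dots,N_K\notin\ell\mathbb Z$.*
2. *Every $\ell$-symmetric domain carries towers of all heights if and only if $\gamma$ is irrational, or $\gamma=m/n$ in lowest terms with $\gcd(\ell,m+n)>1$.*
3. *Let $\gamma=1$, and let $\Omega$ be the convex domain $\{w+\varepsilon w^4:w\in\mathbb D\}$ with $0<\varepsilon<1/16$. No sequence of solutions with $\rho\to0$ converges locally uniformly away from $\xi$ to $\pm8\pi kG(\cdot,\xi)$, for any $k\ge2$ and $\xi\in\Omega$. Hence the Grossi–Pistoia conjecture is false.*

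Two questions remain open, both for rational $\gamma\notin\{\frac12,1,2\}$. We do not decide an individual height $k$ for which $N_k\notin\mathbb Z$ but some earlier $N_j$, $j\geq 2$, is an integer. We also do not exclude concentration patterns other than towers that have the same masses.

## 2. The scales

Write $L=|\log\rho|$. For $a\in\{1,-\gamma\}$, let $a'$ denote the other value, and set
$$E_a(u)=\rho\, b_ae^{au},\qquad b_1=1,\quad b_{-\gamma}=\tau\gamma .$$
Then $\rho f=\sum_aE_a/a$ and $\rho f'=\sum_aE_a$.

Let $r$ be the distance to the centre of a tower, and fix a small $d\in(0,1)$. Define
$$r_0=0,\qquad r_j=\rho^{(S_k/S_j-1)/2}\ \ (1\le j<k),\qquad r_k=d,\qquad A_j=\{r_{j-1}\le r<r_j\}.$$
Since $2S_{j-1}<S_j+S_{j-1}<2S_j$, each term of the list $\rho^{s_1},r_1,\rho^{s_2},\dots,\rho^{s_k},r_k$ is smaller than the next by a power of $\rho$.

For $i\in\{j-1,j\}$ with $i\ge1$ we have $\big|\frac1{S_j+S_{j-1}}-\frac1{2S_i}\big|=\frac1{2S_iN_j}$. Hence
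$$\Big(\frac{\rho^{s_j}}{r_j}\Big)^{2N_j}=\Big(\frac{r_j}{\rho^{s_{j+1}}}\Big)^{2N_{j+1}}=\rho^{S_k/S_j}=\rho r_j^2\quad(1\le j<k),\qquad \rho^{2N_ks_k}=\rho.\tag{6}$$

We claim that
$$U(r_j)=0\quad(1\le j<k),\qquad a_jU\ge0\ \text{ on }A_j\quad(1\le j\le k).\tag{7}$$
By (2), on $A_j$ the function $a_jU$ is piecewise linear in $\log r$. Its slope is $2(N_j-1)$ for $r<\rho^{s_j}$ and $-2(N_j+1)$ for $r>\rho^{s_j}$. By (6), its fall from $\rho^{s_j}$ to $r_j$ (to $1$ when $j=k$) is $2|a_j|S_kL/N_j$. For $j\ge2$, its rise from $r_{j-1}$ to $\rho^{s_j}$ is the same number. Since $U(1)=0$, (7) follows by downward induction.

## 3. Proof of Theorem 1

We use the ansatz of [GP, PR] with free centres, and the variational reduction of [DKM, EGP].

Since $R\to-\infty$ at $\partial\Omega$, its maximum set is stable. So (a) follows from the case $q=1$ of (c). In case (c), $\boldsymbol\xi$ ranges over a compact set of configurations, and all estimates are uniform there. Choose $d$ so that the discs $B_{2d}(\xi_\alpha)$ are disjoint and lie in $\Omega$. In case (b), take $q=1$ and $\xi_1=0$, and work with $\ell$-symmetric functions throughout.

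### 3.1 The approximate solution

We suppress the index $\alpha$ when discussing one tower. Let
$$w_j=-2\log(\delta_j^{2N_j}+r^{2N_j}),\qquad V_j=-\Delta w_j=8N_j^2\delta_j^{2N_j}r^{2N_j-2}e^{w_j},\qquad\int_{\mathbb R^2}V_j=8\pi N_j .$$
Put $\kappa=\kappa_\alpha=Q_\alpha R(\xi_\alpha)+\sum_{\alpha'\ne\alpha}Q_{\alpha'}G(\xi_\alpha,\xi_{\alpha'})$. Define $t_j=\log\delta_j$ by the triangular system
$$\log(8N_j^2)+2N_jt_j+a_j\sum_{i>j}\frac{4N_i}{a_i}t_i=\log(\rho b_{a_j})+a_j\kappa.\tag{8}$$
In terms of $x_j=2N_jt_j/a_j$, and up to additive constants, this reads
$$x_k=a_k^{-1}\log\rho+\kappa,\qquad x_j+x_{j+1}=(a_j^{-1}-a_{j+1}^{-1})\log\rho.$$
Its solution is
$$t_j=s_j\log\rho+\frac{|a_j|\,\mathrm{sgn}(a_k)}{2N_j}\,\kappa+C_j,\tag{9}$$
with $C_j$ independent of $\rho$ and $\boldsymbol\xi$. In particular $\delta_j\asymp\rho^{s_j}$.

Let $Pw$ be the function with $\Delta Pw=\Delta w$ in $\Omega$ and zero boundary values. Summing over all bubbles of all towers, set
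$$W=\sum a_j^{-1}Pw_j,\qquad V=\sum V_j.\tag{10}$$
The maximum principle gives $Pw_j=w_j+8\pi N_jH(\cdot,\xi)+O(\delta_j^{2N_j})$.

**Lemma 6.** *For some $\sigma\in(0,1)$ the following hold.*

1. *$V_j=O(\rho)$ outside $A_j$, and $\int_{\mathbb R^2\setminus A_j}V_j=O(\rho)$.*
2. *On $A_j$, $\log E_{a_j}(W)=\log V_j+O(r+\rho^\sigma)$ and $E_{a_j'}(W)=O(\rho)$.*
3. *Outside the discs $B_d(\xi_\alpha)$, both functions $E_a(W)$ are $O(\rho)$.*

*Proof.* We have $V_j\asymp r^{-2}\min\{r/\delta_j,\delta_j/r\}^{2N_j}$. This expression is nondecreasing for $r<\delta_j$ and decreasing for $r>\delta_j$. So (6) gives the first statement.

In $B_d(\xi)$ we have $W=\sum_ia_i^{-1}w_i+\kappa+O(r+\rho^\sigma)$, where the sum is over the tower at $\xi$. On $A_j$, up to errors $O(\rho^\sigma)$, we have $w_i=-4N_i\log r$ for $i<j$ and $w_i=-4N_it_i$ for $i>j$. By (2),
$$a_jW=w_j+(2N_j-2)\log r-a_j\sum_{i>j}\frac{4N_i}{a_i}t_i+a_j\kappa+O(r+\rho^\sigma).$$
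Now (8) gives the expansion of $\log E_{a_j}(W)$. Also $W=U+O(1)$ in $B_d(\xi)$, so $a_j'W\le C$ on $A_j$ by (7). Finally, $W=O(1)$ outside the discs. ∎

Decrease $\sigma$ so that all $\delta_j$ and all $\delta_j/\delta_{j+1}$ are $O(\rho^\sigma)$. By scaling, $\|V_j\|_p\le C\delta_j^{2/p-2}$ and $\|rV_j\|_p\le C\delta_j^{2/p-1}$. By Lemma 6, we can therefore fix $p\in(1,2)$ so close to $1$ that
$$\|V\|_p\le C\rho^{-\sigma/4},\qquad\Big\|E_a(W)-\sum_{a_j=a}V_j\Big\|_p\le C\rho^{3\sigma/4}\quad(a=1,-\gamma).\tag{11}$$

### 3.2 The linear problem

For $\beta=(\alpha,l)$ with $l\in\{1,2\}$, use the innermost bubble of the $\alpha$-th tower to define
$$Z_\beta=\frac{\delta_1(x-\xi)_l}{\delta_1^2+r^2},\qquad X_\beta=V_1Z_\beta=-\Delta Z_\beta .$$
Consider the problem
$$-\Delta\phi-V\phi=h+\sum_\beta c_\beta X_\beta,\qquad\phi|_{\partial\Omega}=0,\qquad\int_\Omega X_\beta\phi=0\ \text{ for all }\beta.\tag{12}$$
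In case (b), omit the multipliers $c_\beta$ and the integral constraints.

**Lemma 7.** *For small $\rho$ and every $h\in L^p$, problem (12) has a unique solution $(\phi,c)$ with $\phi\in W^{2,p}$, and $\|\phi\|_\infty+|c|\le CL\|h\|_p$.*

*Proof.* The problem is Fredholm of index zero, so it suffices to prove the estimate.

*Step 1: the multipliers.* Test (12) with $PZ_\beta=Z_\beta+O(\delta_1)$. The matrix $\int X_{\beta'}PZ_\beta$ tends to a positive multiple of the identity. Since $|Z_\beta|\le\delta_1/r$ and $\int V_j/r\le C/\delta_j$, we have $\int(V-V_1)|Z_\beta|=O(\rho^\sigma)$. Using the constraints, we obtain
$$|c|\le C(\|h\|_p+\rho^\sigma\|\phi\|_\infty).$$

Suppose the lemma fails. Then along a sequence $\rho\to0$ we have $\|\phi\|_\infty=1$ and $\|h\|_p=o(1/L)$. Hence $|c|=o(1/L)$. We pass to subsequences freely.

*Step 2: limits.* By elliptic estimates, $\phi$ converges uniformly away from the centres, up to $\partial\Omega$. The limit is bounded and harmonic, with zero boundary values. Its singularities are removable, so it is $0$.

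Fix a tower. Near $\xi$ we have $r^2V\le C$. Also $\|\lambda^2h(\xi+\lambda\,\cdot)\|_p\le\|h\|_p$ for $\lambda\le1$. So for any $\lambda\to0$, the functions $\phi(\xi+\lambda y)$ are precompact in $C_{\rm loc}(\mathbb R^2\setminus\{0\})$. For $\lambda=\delta_1$ they are precompact in $C_{\rm loc}(\mathbb R^2)$, because $\delta_1^2V\le C$ near $\xi$.

Take $\lambda=\delta_j$, and write $N=N_j$ and $t=\log|y|$. A Fourier coefficient of order $m\ge0$ of the limit is a bounded solution on $\mathbb R$ of
$$-\psi''+m^2\psi=2N^2\operatorname{sech}^2(Nt)\,\psi .$$
If $m\ne0,N$, the functions $e^{\pm mt}(m\mp N\tanh Nt)$ form a basis of solutions, and no nonzero combination is bounded. For $m=0$ the bounded solutions are the multiples of $\tanh Nt$. For $m=N$ they are the multiples of $\operatorname{sech}Nt$.

For $j\ge2$, the mode $m=N_j$ does not occur, by the hypothesis on $N_j$. For $j=1$, the mode $m=1$ is excluded by the constraints and dominated convergence, or by symmetry in case (b). Thus, for some constants $\eta_j$,
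$$\phi(\xi+\delta_jy)\to\eta_j\tanh(N_j\log|y|).$$

*Step 3: all $\eta_j$ vanish.* Let $\psi(t)$ be the mean of $\phi$ over the circle $r=e^t$. By Lemma 6(1), on $I_j=(\log r_{j-1},\log r_j)$ we have
$$-\psi''=2N_j^2\operatorname{sech}^2\big(N_j(t-t_j)\big)\psi+e_j,\qquad\int_{I_j}|e_j|\,dt=o(1/L).$$
Let $Y_j=\tanh(N_j(t-t_j))$ and $\omega_j=\psi'Y_j-\psi Y_j'$. Then $\omega_j'=-e_jY_j$.

At the finite endpoints of $I_j$, (6) gives $Y_j=\pm1+O(\rho)$ and $Y_j'=O(\rho)$. Moreover $\omega_1(-\infty)=0$, since $2\pi\psi'(t)=\int_{r<e^t}\Delta\phi\to0$ as $t\to-\infty$. Induction on $j$ now gives $\omega_j=o(1/L)$ on $I_j$ and $\psi'(\log r_j)=o(1/L)$.

Therefore $(\psi/Y_j)'=\omega_j/Y_j^2=o(1/L)$ on the part of $I_j$ where $|t-t_j|\ge1$. Integrating from $t_j\pm1$ over intervals of length $O(L)$, and using Step 2, we find
$$\psi=\eta_jY_j+o(1)\quad\text{uniformly on }I_j\cap[t_1-1,\infty).$$
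Continuity at $\log r_j$ gives $\eta_j=-\eta_{j+1}$. At $\log d$, the outer limit gives $\eta_k=0$. So all $\eta_j$ vanish, and $\psi\to0$ uniformly on $[t_1-1,\log d]$.

*Step 4: contradiction.* Choose $x_\rho$ with $|\phi(x_\rho)|=1$. By Step 2, $\lambda=|x_\rho-\xi|\to0$ for one of the towers. Since all $\eta_j=0$, neither $\lambda=O(\delta_1)$ nor $\lambda\asymp\delta_j$ is possible.

So $\lambda/\delta_1\to\infty$, and every $\lambda/\delta_j$ tends to $0$ or $\infty$. Then $\phi(\xi+\lambda y)$ converges to a bounded harmonic function on the punctured plane, which must be the constant $\pm1$. This contradicts $\psi(\log\lambda)\to0$. ∎

### 3.3 The nonlinear problem

We solve (12) with
$$h=\mathcal N(\phi):=\rho f(W+\phi)+\Delta W-V\phi.$$
By (11), $\|\mathcal N(0)\|_p\le C\rho^{3\sigma/4}$. On the ball $\|\phi\|_\infty\le\rho^{\sigma/2}$, (11) also gives
$$\|\rho f'(W+\phi)-V\|_p\le C\rho^{\sigma/4}.\tag{13}$$
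Lemma 7 and the contraction principle yield a unique solution in this ball. It satisfies $\|\phi\|_\infty+|c|\le CL\rho^{3\sigma/4}$, and $u=W+\phi$ solves
$$-\Delta u=\rho f(u)+\sum_\beta c_\beta X_\beta .$$
The asymptotic statements of Theorem 1 follow from (9)–(11) and the bound on $\phi$. This proves (b). For (c), it remains to choose $\boldsymbol\xi$ so that $c=0$.

### 3.4 Choice of the centres

The pair $(u,c)$ is a zero of the map
$$(\boldsymbol\xi,u,c)\mapsto\Big(u-(-\Delta)^{-1}\big[\rho f(u)+\textstyle\sum c_\beta X_\beta\big],\ \big(\int X_\beta(u-W)\big)_\beta\Big),\qquad u\in C(\overline\Omega).$$
This map is $C^1$, since $2N_j\ge2$. Its derivative in $(u,c)$ is Fredholm of index zero, and it is injective by Lemma 7 and (13). By the implicit function theorem and uniqueness in the ball, $(u,c)$ is a $C^1$ function of $\boldsymbol\xi$. The equation then shows that $u$ is $C^1$ with values in $H^1_0$.

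Define
$$J(u)=\frac12\int|\nabla u|^2-\sum_aa^{-2}\int E_a(u),\qquad\mathcal J(\boldsymbol\xi)=J(W+\phi).$$

**Critical points of $\mathcal J$ have $c=0$.** Let $\partial_{\beta}$ denote differentiation with respect to the coordinate $\beta$ of $\boldsymbol\xi$. Then
$$\partial_{\beta'}\mathcal J=\sum_\beta c_\beta\int X_\beta\,\partial_{\beta'}u.$$
In what follows, $\delta_j$, $w_j$ and $a_1$ refer to the tower of $\beta$. Differentiating the constraint gives
$$\int X_\beta\,\partial_{\beta'}\phi=-\int\phi\,\partial_{\beta'}X_\beta=O(\|\phi\|_\infty/\delta_1).$$
By (9), the derivatives of the $t_j$ are bounded. By the maximum principle, so are those of $Pw_j-w_j$. If $\beta'$ belongs to the same tower, then $\partial_{\beta'}w_1=4Z_{\beta'}/\delta_1+O(1)$, and $\partial_{\beta'}w_j=O(1/\delta_j)$ for $j\ge2$. If $\beta'$ belongs to another tower $\alpha'$, then $\partial_{\beta'}W=O(1/|x-\xi_{\alpha'}|)$. Consequently
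$$\delta_1\int X_\beta\,\partial_{\beta'}u=\frac4{a_1}\int X_\beta Z_{\beta'}+o(1).$$
This matrix tends to an invertible diagonal matrix, which proves the claim.

**Expansion of $\mathcal J$.** Since $\|\phi\|_\infty\to0$, while $\Delta W$, $\Delta\phi$ and $E_a(W)$ are bounded in $L^1$, we have $\mathcal J=J(W)+o(1)$. By (11), the integrals $\int E_a(W)$ tend to constants.

Next, $\int|\nabla W|^2=\sum a_j^{-1}\int V_jW$. Lemma 6 and scaling give
$$a_j\int_\Omega V_jW=\int_{A_j}V_j\log\frac{V_j}{\rho b_{a_j}}+o(1)=-16\pi N_jt_j+C(\rho)+o(1).$$
Here and below, $C(\rho)$ denotes quantities independent of $\boldsymbol\xi$. By (9), for the $\alpha$-th tower,
$$\sum_j\frac{8\pi N_j}{a_j^2}t_j=4\pi\,\mathrm{sgn}(a_k)S_k\,\kappa_\alpha+C(\rho)=\tfrac12Q_\alpha\kappa_\alpha+C(\rho).$$
Since $\sum Q_\alpha\kappa_\alpha=\mathcal K$, we conclude that
$$\mathcal J=C(\rho)-\tfrac12\mathcal K+o(1)$$
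uniformly on compact sets. By stability, $\mathcal J$ has a critical point in any given neighbourhood of $\Lambda$ once $\rho$ is small. Letting the neighbourhood shrink slowly as $\rho\to0$ completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $u=u_\rho$ be a tower, and write $z=x-\xi_\rho=re^{i\theta}$. Choose $d$ with $B_{2d}(\xi)\subset\Omega$. By (3) and (7),
$$E_{a_j'}(u)\le\rho^{1-o(1)}\ \text{ on }A_j,\qquad E_1(u)+E_{-\gamma}(u)\le\rho^{1-o(1)}\ \text{ on }\{r=r_j\}\qquad(1\le j\le k).\tag{14}$$
The second bound also holds outside any fixed neighbourhood of $\xi$.

**Step 1: the fluxes.** Let $\mu(r)=\int_{|z|<r}\rho f(u)$. The circular mean of $u$ has derivative $-\mu/2\pi$ with respect to $\log r$.

Fix a small $\varepsilon>0$ and consider the annulus $\rho^\varepsilon r_j\le r\le r_j$. There $|u|\le C\varepsilon L$, so both $E_a(u)$ are at most $\rho^{1/2}$, and $\mu$ varies by $o(1)$. On the same annulus $U$ has slope $-M_j/2\pi$. Comparing the increments of $U$ and of the mean of $u$, using (3), gives
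$$\mu(r_j)\to M_j.\tag{15}$$
With (14) and (2), this yields $\int_{A_j}E_{a_j}(u)\to8\pi N_j$. The two limits of measures in (4) follow. Green's representation then gives $u\to u_0:=M_kG(\cdot,\xi)$ in $C^1_{\rm loc}(\Omega\setminus\{\xi\})$.

**Step 2: $g_2=0$.** This is the usual Pohozaev argument. If $F'=f$, the form $u_z^2\,dz-\frac\rho2F(u)\,d\bar z$ is closed. Integrate it over a fixed circle around $\xi$ and pass to the limit. Since $\partial_zu_0$ is a nonzero multiple of $\Phi'/\Phi$, we get
$$0=\operatorname{Res}_\xi(\Phi'/\Phi)^2=\Phi''(\xi)/\Phi'(\xi).$$
Hence $g_2=0$.

**Step 3: an almost flat connection.** Fix $j$, and put $v=\log E_{a_j}(u)$ and $s=e^{v/2}/\sqrt8$. We use the classical $\mathfrak{su}(2)$ connection of the Liouville equation, $\mathcal A=A\,dz+B\,d\bar z$, where
$$A=\begin{pmatrix}-v_z/4&s\\0&v_z/4\end{pmatrix},\qquad B=-A^*=\begin{pmatrix}v_{\bar z}/4&0\\-s&-v_{\bar z}/4\end{pmatrix}.$$
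Direct computation and (1) give
$$A_{\bar z}-B_z+[A,B]=-\tfrac18(\Delta v+e^v)\operatorname{diag}(1,-1),\qquad\Delta v+e^v=-\frac{a_j}{a_j'}E_{a_j'}(u).$$

Let $T_j(r)\in SU(2)$ be the value at $\theta=2\pi$ of the solution of $\Psi_\theta=\mathcal A_\theta\Psi$, $\Psi(0)=I$, on the circle of radius $r$. Write its eigenvalues as $e^{\pm i\vartheta_j(r)}$ with $\vartheta_j\in[0,\pi]$. Thus $\vartheta_j$ is the distance from $T_j$ to $I$ in the unit sphere $SU(2)=S^3$, and it is invariant under conjugation. We claim that
$$|\vartheta_j(r_j)-\vartheta_j(r_{j-1})|\le C\int_{A_j}E_{a_j'}(u)=o(\sqrt\rho).\tag{16}$$

To see this, solve $\Psi_r=\mathcal A_r\Psi$ in $SU(2)$ along the ray $\theta=0$, and then solve $\Psi_\theta=\mathcal A_\theta\Psi$ along each circle. The matrix $D=\Psi^{-1}(\Psi_r-\mathcal A_r\Psi)$ vanishes at $\theta=0$ and satisfies
$$D_\theta=\Psi^{-1}\big(\partial_r\mathcal A_\theta-\partial_\theta\mathcal A_r+[\mathcal A_\theta,\mathcal A_r]\big)\Psi.$$
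Since $\Psi$ is unitary, $\|D_\theta\|\le CrE_{a_j'}(u)$. The matrix $\widetilde T=\Psi(r,0)^{-1}\Psi(r,2\pi)$ is conjugate to $T_j(r)$ and satisfies $\widetilde T_r=\widetilde T\,D(r,2\pi)$. Integrating in $r$ and using (14) proves (16).

**Step 4: sharper fluxes.** On a circle,
$$\mathcal A_\theta=\begin{pmatrix}-\frac i4rv_r&izs\\ i\bar zs&\frac i4rv_r\end{pmatrix}.$$
Put $\chi(\theta)=\frac14\int_0^\theta rv_r\,d\theta'$, so that $\chi(2\pi)=-a_j\mu(r)/4$. Factor $\operatorname{diag}(e^{-i\chi},e^{i\chi})$ out of $\Psi$ and iterate the resulting integral equation once. With $\epsilon=\max_\theta rs$, this gives
$$T_j(r)=\begin{pmatrix}e^{ia_j\mu/4}&0\\0&e^{-ia_j\mu/4}\end{pmatrix}\left[I+\begin{pmatrix}0&\Gamma\\-\bar\Gamma&0\end{pmatrix}+O(\epsilon^2)\right],\qquad\Gamma=\int_0^{2\pi}izs\,e^{2i\chi}\,d\theta.\tag{17}$$

On the circles $r=r_i$ with $1\le i<k$, (14) gives $\epsilon\le r_i\rho^{1/2-o(1)}$. This is $o(\sqrt\rho)$, because $r_i$ is a positive power of $\rho$. Write $\langle x\rangle=\operatorname{dist}(x,2\pi\mathbb Z)$. Then
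$$\vartheta_j(r_i)=\langle a_j\mu(r_i)/4\rangle+o(\sqrt\rho)\qquad(0\le i<k),\tag{18}$$
the case $i=0$ being trivial.

We now prove by induction that
$$\mu(r_j)=M_j+o(\sqrt\rho)\qquad(0\le j<k).\tag{19}$$
This is clear for $j=0$. If it holds for $j-1$, then (16), (18) and (2) give
$$\langle a_j\mu(r_j)/4\rangle=\langle\pi(N_j-1)\rangle+o(\sqrt\rho)=\langle a_jM_j/4\rangle+o(\sqrt\rho).$$
For each fixed $x$, we have $|\langle y\rangle-\langle x\rangle|=|y-x|$ for all $y$ close to $x$. Together with (15), this proves (19).

**Step 5: the residue.** Suppose $N=N_k\in\mathbb Z$. By (16), (18) and (19),
$$\vartheta_k(d)=\langle\pi(N-1)\rangle+o(\sqrt\rho).$$
Since $\langle\pi(N-1)\rangle\in\{0,\pi\}$, it follows that $T_k(d)=\pm I+o(\sqrt\rho)$.

On $r=d$ the function $u$ is bounded, so $\epsilon=O(\sqrt\rho)$. The upper right entry of (17) therefore gives $\Gamma=o(\sqrt\rho)$. Dividing by $\sqrt{\rho b_{a_k}/8}$, we get
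$$\int_0^{2\pi}\exp\Big[\frac{a_k}2\Big(u+i\int_0^\theta ru_r\,d\theta'\Big)\Big]\,iz\,d\theta\to0 .$$
By (2), $\frac{a_k}2u_0=-(N+1)\log|\Phi|$. By Step 1 and the Cauchy–Riemann equations, the exponential converges uniformly to a unimodular constant times $\Phi^{-N-1}$. Hence $\operatorname{Res}_\xi\Phi^{-N-1}=0$. Finally, the substitution $w=\Phi$ gives
$$\operatorname{Res}_\xi\Phi^{-N-1}=(N+1)g_{N+1}.\tag{20}$$
So $g_{N+1}=0$. ∎

## 5. Proof of Theorem 3

The substitution $u\mapsto-2u$ reduces $\gamma=2$ to $\gamma=\frac12$ and preserves $aQ$. So let $\gamma\in\{1,\frac12\}$, and take $\xi=0$. By elliptic estimates, the convergence holds in $C^1_{\rm loc}$ of the punctured disc. Step 2 of Section 4 gives $g_2=0$.

**Trivial monodromy.** We use the Lax pair of the periodic Toda system [M]. For $\gamma=1$, let $n=2$ and $(\varepsilon_i)=(1,-1)$. For $\gamma=\frac12$, let $n=3$ and $(\varepsilon_i)=(1,0,-1)$. Indices are taken modulo $n$, and $e_{i,j}$ are the matrix units. Note that $(\varepsilon_{i+1}-\varepsilon_i)/2$ equals $-\gamma$ for $i<n$ and equals $1$ for $i=n$.

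For nonzero complex numbers $\lambda_i$, set
$$A=\frac{u_z}2\operatorname{diag}(\varepsilon_i)+\sum_i\lambda_ie_{i,i+1},\qquad B=-\frac\rho8\Big(\tau e^{-\gamma u}\sum_{i<n}\lambda_i^{-1}e_{i+1,i}+e^u\lambda_n^{-1}e_{1,n}\Big).$$
Then
$$A_{\bar z}-B_z+[A,B]=\tfrac18(\Delta u+\rho f(u))\operatorname{diag}(\varepsilon_i)=0.$$
So $A\,dz+B\,d\bar z$ is flat in the whole disc, and its holonomy around a fixed circle about $0$ is the identity. On that circle $B\to0$. Passing to the limit, all solutions of the holomorphic system
$$\psi_i'=-\frac{\varepsilon_iQ}{8\pi}\frac{\Phi'}\Phi\,\psi_i+\lambda_i\psi_{i+1}\tag{21}$$
are single-valued in the punctured disc. By continuity, this remains true when some $\lambda_i$ vanish.

Taking all $\lambda_i=0$ gives $Q\in8\pi\mathbb Z$. Next take one $\lambda_i=1$ and the others zero. There is a solution with $\psi_{i+1}=\Phi^{-\varepsilon_{i+1}Q/8\pi}$, and for it
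$$\big(\Phi^{\varepsilon_iQ/8\pi}\psi_i\big)'=\Phi^{(\varepsilon_i-\varepsilon_{i+1})Q/8\pi}.$$
Hence $\operatorname{Res}_0\Phi^{-aQ/4\pi}=0$ for both $a=1$ and $a=-\gamma$.

Choose $a$ with $aQ>0$. The positive integer $aQ/4\pi$ cannot equal $1$, since $1/\Phi$ has nonzero residue. So $N\ge1$, and (20) gives $g_{N+1}=0$.

**The remaining conditions for $\gamma=1$.** Let $|Q|=8\pi k$ and $y=k\Phi'/\Phi=k/z+\sum_{m\ge0}y_mz^m$. Eliminating one component from (21) shows that, for every $\lambda\neq0$, all solutions of
$$\psi''=(y^2-y'+\lambda)\psi$$
are single-valued. Write
$$y^2-y'=\frac{k(k+1)}{z^2}+\sum_{i\ge-1}p_iz^i.$$
We claim that $p_{-1}=p_1=\dots=p_{2k-1}=0$. This is the criterion of Duistermaat and Grünbaum [DG], and we include the proof.

Since no logarithms occur, there is a solution $z^{-k}\sum_{\nu\ge0}c_\nu z^\nu$ with $c_0=1$. With $c_\nu=0$ for $\nu<0$, its coefficients satisfy
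$$\nu(\nu-2k-1)c_\nu=\lambda c_{\nu-2}+\sum_{i\ge-1}p_ic_{\nu-2-i}.\tag{22}$$
For $1\le\nu\le2k$ the factor on the left is negative. So, for $\nu\le2k$, $c_\nu$ is a polynomial in $\lambda$ of degree at most $\lfloor\nu/2\rfloor$. Moreover, $c_{2m}$ has degree $m$ and a leading coefficient of sign $(-1)^m$.

Suppose that $p_{2j-1}$, with $0\le j\le k$, is the first nonzero coefficient of odd index. Then $c_{2m+1}=0$ for $m<j$. For $j\le m\le k$, consider the right side of (22) with $\nu=2m+1$. By induction on $m$, it has degree $m-j$, and its leading coefficient is a positive multiple of $(-1)^{m-j}p_{2j-1}$. Indeed, only $p_{2j-1}c_{2m-2j}$ and, when $m>j$, $\lambda c_{2m-1}$ contribute to that degree, and both contributions have this form. For $m=k$ the left side of (22) vanishes for all $\lambda$. This contradiction proves the claim.

Finally,
$$p_{2j-1}=2(k-j)y_{2j}+\sum_{m+m'=2j-1}y_my_{m'},$$
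and each product contains an even index smaller than $2j$. Hence $y_0=y_2=\dots=y_{2k-2}=0$. So $\Phi$ agrees with an odd function up to $O(z^{2k+1})$, and the same holds for its inverse. That is, $g_2=\dots=g_{2k}=0$. ∎

## 6. Domains without towers

### Proof of Theorem 4

Fix nonzero numbers $Q_1,\dots,Q_q$ and an integer $N\ge2$. In $\Omega_\zeta$, let $u_0=\sum Q_\alpha G(\cdot,\xi_\alpha)$. Near $\xi_\alpha$ write
$$u_0=-\frac{Q_\alpha}{2\pi}\log|\Phi_\alpha|,\qquad\Phi_\alpha=(z-\xi_\alpha)\exp\sum_{m\ge0}h_{\alpha,m}(z-\xi_\alpha)^m .$$
For $m\ge1$, $h_{\alpha,m}$ is a fixed nonzero multiple of $\partial_z^m$ of the regular part of $u_0$ at $\xi_\alpha$.

The condition $g_2=0$ at $\xi_\alpha$ reads $h_{\alpha,1}=0$. By (20), the condition $g_{N+1}=0$ at $\xi_1$ reads $h_{1,N}=P_N(h_{1,1},\dots,h_{1,N-1})$ for a universal polynomial $P_N$. Set
$$\mathcal F(\zeta,\boldsymbol\xi)=(h_{1,1},\dots,h_{q,1},\,h_{1,N}-P_N)\in\mathbb C^{q+1}.$$

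By Theorems 2 and 3, if either assertion of Theorem 4 fails, then $\mathcal F(\zeta,\cdot)$ has a zero for one of countably many choices of $(q,Q_1,\dots,Q_q,N)$. For the first assertion, take $q=1$ and $Q_1=1$. For the second, each $Q_\alpha$ lies in $4\pi\mathbb Z$. So it suffices to treat one such choice.

For $\varepsilon=1,\frac12,\frac13,\dots$, let $\mathcal B_\varepsilon$ be the set of $\zeta\in\mathcal U$ for which $\mathcal F(\zeta,\cdot)$ has a zero whose points are at distance at least $\varepsilon$ from each other and from the boundary. This set is closed in $\mathcal U$. We show that it has empty interior.

We use Hadamard's variational formula; see [H]. The regular part of the Green function depends smoothly on the parameters of a smooth family of domains. Under a boundary variation with normal speed $\omega$, the derivative of $u_0$ is the harmonic function with boundary values $-\omega\,\partial_\nu u_0$.

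We claim that the resulting real-linear map
$$\omega\mapsto(\dot h_{\alpha,m})_{\alpha\le q,\,1\le m\le N}\in\mathbb C^{qN}$$
is onto. If not, the Poisson formula gives constants $c_{\alpha,m}$, not all zero, such that
$$\Theta(y)=\operatorname{Re}\sum c_{\alpha,m}\,\partial_z^mG(z,y)\big|_{z=\xi_\alpha}$$
satisfies $\partial_\nu\Theta\,\partial_\nu u_0=0$ on the boundary. One of the two factors then vanishes on an arc. Both $\Theta$ and $u_0$ are harmonic away from the poles and vanish on the boundary. By uniqueness for the Cauchy problem, one of them vanishes identically. This is impossible, since both are singular. The claim follows, and so $\partial_\zeta\mathcal F$ is onto at every point.

Now fix $\zeta_0\in\mathcal U$. For $\zeta$ near $\zeta_0$, the configurations in the definition of $\mathcal B_\varepsilon$ lie in a fixed open set $O$, relatively compact in the configuration space of $\Omega_{\zeta_0}$. By compactness, there is a finite-dimensional space $Y\subset C^\infty(\partial\Omega)$ such that $\mathcal F$ is a submersion on $(\zeta_0+Y')\times O$, where $Y'$ is a small ball in $Y$.

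The zero set of $\mathcal F$ there is a manifold of dimension $\dim Y+2q-2(q+1)=\dim Y-2$. Its projection to $Y'$ has measure zero. So $\zeta_0$ is not an interior point of $\mathcal B_\varepsilon$. Baire's theorem completes the proof. ∎

### Proof of Corollary 5

For an integer $N\ge2$ and $0<\varepsilon<(N+1)^{-2}$, let $g(w)=w+\varepsilon w^{N+1}$. On $\overline{\mathbb D}$ we have $\operatorname{Re}g'>0$, and
$$\Big|\frac{g''}{g'}\Big|\le\frac{N(N+1)\varepsilon\,|w|^{N-1}}{1-(N+1)\varepsilon}<|w|\qquad(w\ne0).$$
So $g$ is univalent, and $D_N=g(\mathbb D)$ is a smooth, convex, $N$-symmetric domain.

Its Robin function satisfies $2\pi R(g(w))=\log\big(|g'(w)|(1-|w|^2)\big)$. A critical point solves $g''/g'=2\bar w/(1-|w|^2)$, which forces $w=0$. At $\xi=0$ the series (5) is $g$ itself, so $g_{N+1}=\varepsilon\ne0$. Thus **no point of $D_N$ satisfies $g_2=g_{N+1}=0$.**

*Part 1.* Sufficiency is Theorem 1(a) for $\ell=1$ and Theorem 1(b) for $\ell\ge2$. Conversely, suppose $N_k\in\ell\mathbb Z$ for some $2\le k\le K$. Then $D_{N_k}$ is $\ell$-symmetric, and by Theorem 2 it carries no tower of height $k$.

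*Part 2.* For irrational $\gamma$, all $N_j$ with $j\ge2$ are irrational. Now let $\gamma=m/n$ in lowest terms. As observed in [PR], the integer values of $N_j$ are congruent to $\pm1$ modulo $m+n$. Precisely, for $j\ge2$ they are
$$(m+n)s+1\quad(j=ms+1,\ ms\text{ even}),\qquad(m+n)s-1\quad(j=ns,\ ns\text{ even}),\qquad s\ge1.$$
If $\gcd(\ell,m+n)>1$, none of these is divisible by $\ell$.

Suppose $\gcd(\ell,m+n)=1$. If $\ell$ is odd, the congruence $(m+n)s\equiv-1\pmod\ell$ has a positive even solution. If $\ell$ is even, then $m+n$ is odd, so one of $m,n$ is even and $s$ is unrestricted in one of the two families. In both cases some $N_j$ is divisible by $\ell$. Now apply Part 1.

*Part 3.* The domain is $D_3$. By Theorem 3, such a sequence would require $g_2=g_4=0$ at $\xi$, and no point of $D_3$ satisfies this. ∎
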